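# The Beavers–Joseph–Saffman law for random porous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Beavers–Joseph–Saffman slip law for Stokes flow over a stationary ergodic porous bed, in every dimension $d\ge2$. If the bed is generated locally from independent variables, the root-mean-square $L^2$ error is $O(\varepsilon^{3/2})$ for $d\ge3$ and $O(\varepsilon^{3/2}|\log\varepsilon|^{1/2})$ for $d=2$. Both rates are optimal. For such beds we also prove the pressure-jump law and, for Poiseuille flow, Saffman's $O(\varepsilon^2)$ relation for the mean velocity.

## 1. Introduction

### 1.1 Previous results

Beavers and Joseph [4] observed that a viscous fluid slips along the surface of a porous bed. Saffman [19] gave a formal statistical derivation of the law that the slip velocity is proportional to the pore size $\varepsilon$ times the shear rate, up to $O(\varepsilon^2)$.

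Jäger and Mikelić [17] justified this law for two-dimensional periodic beds. Marciniak-Czochra and Mikelić [18] treated general forces, obtained the $L^2$ error $O(\varepsilon^{3/2})$, and proved that the pressure jumps across the interface. Dobberschütz [9] studied curved deformations of periodic media, and Eggenweiler and Rybak [12] obtained higher-order conditions for periodic media. These works rest on periodic boundary layers, which stabilize exponentially.

For random media, Darcy's law in the bulk is due to Beliaev and Kozlov [5]. Slip laws are known for *impermeable* random walls, where the roughness has depth $O(\varepsilon)$:

- Basson and Gérard-Varet [3] obtained the error $o(\varepsilon)$ in two dimensions.
- Gérard-Varet [14] improved this to $O(\varepsilon^{3/2}|\log\varepsilon|^{1/2})$.
- Higaki, Lu and Zhuge [16] obtained $O(\varepsilon^{3/2})$ in three-dimensional pipes.

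To my knowledge, the law has not been proved for random porous beds, even without a rate. The additional difficulty is that the rescaled bed is infinitely deep and its pressure transmits disturbances over long distances. We prove the law in this setting, with optimal rates.

### 1.2 Setting

Let $n=d-1$ and $y=(y',t)\in\mathbb R^n\times\mathbb R$. A *unit cube* is a set $Q=z+(0,1)^d$ with $z\in\mathbb Z^d$, and $\lambda Q$ is its concentric dilate. The *columns* are $\Gamma_k=(k+(0,1)^n)\times\mathbb R$ for $k\in\mathbb Z^n$.

Let $(\Omega,\mathbb P)$ be a standard probability space with an ergodic measure-preserving action $(\tau_k)_{k\in\mathbb Z^n}$. A random function is *stationary* if $X(\omega,y'+k,t)=X(\tau_k\omega,y',t)$. Its mean is
$$\langle X\rangle(t)=\mathbb E\int_{(0,1)^n}X(y',t)\,dy'.$$

The solid is a set $S\subset\{t<0\}$ whose indicator is jointly measurable and stationary. Vanishing on $S$ means vanishing almost everywhere on $S$. We assume that, for a fixed $\ell\ge3$ and every $\omega$:

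**(G1)** Every unit cube $Q\subset\{t<0\}$ satisfies $1/\ell\le|S\cap Q|\le1-1/\ell$.

**(G2)** For every unit cube $Q$, each mean-zero $g\in L^2(3Q\setminus S)$ is the divergence of some $v\in H^1_0(\ell Q)$ that vanishes on $S$ and satisfies $\|\nabla v\|_{L^2}\le\ell\|g\|_{L^2}$.

Condition (G2) expresses local connectedness of the pores. By [1], it holds if a John domain with uniform constant lies between $3Q\setminus S$ and $\ell Q\setminus S$. Both separated grains and connected solid skeletons are allowed. No homogeneity in the vertical direction is assumed.

For the rates we also assume:

**(I)** $\omega=(\omega_k)_{k\in\mathbb Z^n}$ is i.i.d., $\tau$ is the shift, and $S\cap\Gamma_k$ depends only on the $\omega_j$ with $|j-k|\le\ell$.

Put $U=\mathbb R^n\times(-1,1)$, $U^\pm=U\cap\{\pm x_d>0\}$ and $\Sigma=\{x_d=0\}$. Let $W_\varepsilon$ be the space of vector fields in $H^1_0(U)$ vanishing on $\varepsilon S$, and $V_\varepsilon$ its divergence-free subspace. The flow $u_\varepsilon\in V_\varepsilon$ solves
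$$a(u_\varepsilon,\varphi):=\int\nabla u_\varepsilon:\nabla\varphi=\int f\cdot\varphi\qquad(\varphi\in V_\varepsilon).\tag{1.1}$$
The force $f$ is deterministic, and its horizontal derivatives of order at most $d$ belong to $L^2(U)$.

Given a positive definite $n\times n$ matrix $M$, let $\bar u_\varepsilon\in H^1(U^+)$ solve the Stokes system with force $f$, no slip at $x_d=1$, and the Beavers–Joseph–Saffman condition
$$\bar u_{\varepsilon,d}=0,\qquad \bar u_\varepsilon'=\varepsilon M\partial_d\bar u_\varepsilon'\qquad\text{on }\Sigma.\tag{1.2}$$
Let $(u_0,p_0)$ be the solution in $U^+$ with no slip on both walls, and let $\sigma=\partial_du_0'|_\Sigma$. Extend both velocities by zero to $U^-$. Set $\mu(\varepsilon)=|\log\varepsilon|$ if $d=2$, and $\mu(\varepsilon)=1$ if $d\ge3$.

Throughout, $\varepsilon$ is small. Implicit constants may depend on $d$, the random model and $f$.

### 1.3 Results

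Assume (G1) and (G2).

**Theorem 1 (slip law).** There is a deterministic symmetric positive definite matrix $M$, depending only on the law of $S$, such that
$$\mathbb E\|u_\varepsilon-\bar u_\varepsilon\|^2_{L^2(U)}=o(\varepsilon^2).$$
Under (I), the left side is $O(\varepsilon^3\mu(\varepsilon))$.

**Theorem 2 (pressure jump).** Assume (I), and let $p_\varepsilon$ be the pressure of $u_\varepsilon$. There are $N\in\mathbb R^n$ and $\alpha>0$, independent of $f$, such that for $\varepsilon\le\delta\le1/8$,
$$\frac1\delta\,\mathbb E\int_{\{-2\delta<x_d<-\delta\}\setminus\varepsilon S}\big|p_\varepsilon(x',x_d)-p_\varepsilon(x',-x_d)-N\cdot\sigma(x')\big|^2dx\lesssim\delta+(\varepsilon/\delta)^\alpha .$$

The Beavers–Joseph experiment corresponds to a constant horizontal force. In that case we solve (1.1) among rescaled stationary fields, with horizontal integrals replaced by means.

**Theorem 3 (Saffman's relation).** Assume (I), and let $f$ be constant and horizontal. Uniformly for $0\le x_d\le1$,
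$$\langle u_\varepsilon'\rangle(x_d)=\tfrac12(1-x_d)(x_df+\varepsilon Mf)+O(\varepsilon^2).$$
Moreover $\langle u'_\varepsilon\rangle(0)=\varepsilon M\partial_d\langle u_\varepsilon'\rangle(0^+)+O(\varepsilon^2)$.

**Theorem 4 (optimality).** For every $d\ge2$ there is a bed of balls satisfying (G1), (G2) and (I) such that, in the setting of Theorem 1,
$$\mathbb E\|u_\varepsilon-\mathbb Eu_\varepsilon\|^2_{L^2(U^+)}\gtrsim\varepsilon^3\mu(\varepsilon)\qquad\text{whenever }\sigma\not\equiv0.$$

Thus no deterministic effective model improves on Theorem 1. In particular, the periodic rate of [18] fails for some random beds in two dimensions.

### 1.4 Method

We use the scheme of Boucart, Fliss and Giovangigli [7], who studied scattering by a thin random coating. They construct a stationary boundary layer using a Hardy inequality. They bound its fluctuations by a variance inequality and an adjoint problem, and they convert this bound into decay away from the interface.

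Here we apply that scheme to the *pressure inside the bed*, for which the free fluid acts as a Dirichlet boundary. To handle the infinite depth, we view the problem as an $n$-dimensional singular integral equation with values in a weighted space of vertical profiles.

The annealed estimate and the absorption argument in Section 4 adapt ideas of Gloria–Otto [15], Duerinckx–Otto [11] and Duerinckx–Gloria [10]. The ansatz and the duality argument in Section 6 follow [17, 18].

## 2. Deterministic tools

A *field* is a pair $X=(X^1,X^0)$, where $X^1$ is matrix-valued and $X^0$ is vector-valued and supported in $\{t<2\}$. Write
$$Du=(\nabla u,\mathbf 1_{t<2}u),\qquad w(t)=1+\max(-t,0).$$
Unmarked norms and inner products are those of $L^2$.

The *cells* are the unit cubes in $\{t<-1\}$ and the boxes $\Gamma_k\cap\{-1<t<2\}$. By (G1), Poincaré's inequality holds uniformly on cells for functions vanishing on $S$. Together with the trace inequality and Hardy's inequality in $t>0$, this gives
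$$\Big\|\frac{\varphi}{\varepsilon+(x_d)_+}\Big\|+\varepsilon^{-1/2}\|\varphi\|_{L^2(\Sigma)}\lesssim\|\nabla\varphi\|\qquad(\varphi\in W_\varepsilon).\tag{2.1}$$

### 2.1 Replacing the solid by a coefficient

Call a random linear operator *local* if it is uniformly bounded, has uniformly bounded range of interaction, depends on $S$ only within that range, and is covariant under horizontal integer translations. The first lemma is a version of Tartar's restriction operator [20, 2].

**Lemma 5.** There is a local operator $P$ on vector fields such that:

- $Pu=0$ on $S$, and $Pu=u$ if $u=0$ on $S$;
- $\operatorname{div}Pu=\operatorname{div}u$ if $\operatorname{div}u=0$ on $S$;
- $D(u-Pu)=\mathcal QDu$ for a local operator $\mathcal Q$ on $L^2$ fields.

*Proof.* Take a smooth lattice partition of unity $\chi_Q\in C_c^\infty(3Q)$. We sum only over those $Q$ for which $3Q$ meets $\{t<0\}$. These satisfy $3Q\subset\{t<2\}$.

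Let $r_Qu$ be the element of $H_0^1(3Q)$ of least norm that equals $\chi_Qu$ on $S$. For a function $g$, let $g^\flat$ be obtained by removing, in each unit cube, the mass of $g$ on $S$ and spreading it uniformly over the pores of that cube. By (G1) this operation is bounded on $L^2$, and it fixes functions vanishing on $S$.

By (G2), there is a least-norm $b_Qu\in H^1_0(\ell Q)$ that vanishes on $S$ and has divergence $(\operatorname{div}r_Qu)^\flat$. Put
$$Pu=u-\sum_Q(r_Q-b_Q)u.$$
The first property is immediate. The function $g=\operatorname{div}\sum r_Qu$ equals $\operatorname{div}u$ on $S$, and $\operatorname{div}(u-Pu)=g-g^\flat$. This proves the second property.

For the third, set $\mathcal QX=\sum_QD(r_Q-b_Q)u_Q$, where $u_Q\in H^1(3Q)$ minimizes $\|X-Du_Q\|_{L^2(3Q)}$. All the minimizers are linear in their data. They are measurable in $\omega$, being limits of penalized minimizers. ∎

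On each cell, let $\mathcal N$ be the orthogonal projection onto the complement of $\{Du:u\in H^1,\ u=0\text{ on }S\}$. Put $\mathcal N=0$ on $\{t>2\}$. Define a symmetric local operator $A$ by
$$(AX,X)=\|(X-\mathcal QX)^1\|^2+\|\mathcal QX\|^2+\|\mathcal NX\|^2.$$
Poincaré's inequality gives $\|X\|\lesssim\|X^1\|+\|\mathcal NX\|$, so $A$ is uniformly coercive. For a small constant $c>0$, the operator $K=I-cA$ therefore satisfies $\sup_\omega\|K\|<1$. Also,
$$ADu=(I-\mathcal Q)^*(\nabla u,0)\qquad\text{if }u=0\text{ on }S.\tag{2.2}$$

### 2.2 A fixed horizontal frequency

Fix $\xi\in\mathbb R^n$ and replace $\nabla$ by $(i\xi,\partial_t)$. Let $H$ be the $L^2$ space of fields depending only on $t$. Let $\Pi(\xi)$ be the orthogonal projection onto the closed subspace $\{Du\in H:\operatorname{div}u=0\}$.

Put $\nu=(-i\xi/|\xi|,1)$, with $\nu=e_d$ if $\xi=0$. Define
$$\mathcal Ig(t)=\nu\int_{-\infty}^te^{-|\xi|(t-s)}g(s)\,ds,\qquad h_s(\xi,t)=\mathbf 1_{t>s}\,e^{-|\xi|(t-s)}\big(-|\xi|\nu\otimes\nu,\ \mathbf 1_{t<2}\nu\big).$$

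**Lemma 6.** The following hold uniformly in $\xi$ and in sufficiently small $\gamma\ge0$.

(a) $\operatorname{div}\mathcal Ig=g$ and $\|w^\gamma D\mathcal Ig\|\lesssim\|w^{1+\gamma}g\|$.

(b) If $\Pi(\xi)J=0$, the pressure
$$\pi(s)=\bar\nu\cdot J^1(s)e_d+(J,h_s)\tag{2.3}$$
satisfies the Hardy inequality $\|\pi/w\|\lesssim\|J\|$. Moreover $(J,D\varphi)=(\pi,\operatorname{div}\varphi)$ whenever $D\varphi\in H$ and $w\operatorname{div}\varphi\in L^2$.

(c) $\|w^\gamma\Pi(\xi)w^{-\gamma}\|\le1+C\gamma$.

(d) For $\xi\neq0$ and every multi-index $m$, $\|\partial_\xi^m(w^\gamma\Pi(\xi)w^{-\gamma})\|\le C_m|\xi|^{-|m|}$.

*Proof.* (a) Differentiation gives $\operatorname{div}\mathcal Ig=g$ and
$$D\mathcal Ig=(\nu\otimes e_d,0)g+\int h_s\,g(s)\,ds.$$
Since $w$ is nonincreasing, Young's inequality gives $|\xi|\,\|w^{1+\gamma}\mathcal Ig\|\lesssim\|w^{1+\gamma}g\|$. This controls the gradient. The remaining component is controlled by the classical Hardy inequality
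$$\int_{-\infty}^2w^{2\gamma}\Big(\int_{-\infty}^t|g|\Big)^2dt\lesssim\int w^{2+2\gamma}|g|^2.$$

(b) The formula for $D\mathcal Ig$ gives $(J,D\mathcal Ig)=(\pi,g)$ for compactly supported $g$. By (a), $\|\pi/w\|\lesssim\|J\|$, and the identity extends to all $g$ with $wg\in L^2$. Finally, $\varphi-\mathcal I\operatorname{div}\varphi$ is divergence-free.

(c) Let $Du=\Pi X$. The function $\varphi=w^{-2\gamma}u-\mathcal I((w^{-2\gamma})'u_d)$ is divergence-free. Since $|(w^{-2\gamma})'|\le2\gamma w^{-1-2\gamma}\mathbf 1_{t<0}$, part (a) gives
$$\|w^\gamma(D\varphi-w^{-2\gamma}Du)\|\le C\gamma\|w^{-\gamma}Du\|.$$
The identity $(Du-X,D\varphi)=0$ now yields $(1-C\gamma)\|w^{-\gamma}Du\|\le(1+C\gamma)\|w^{-\gamma}X\|$. Taking adjoints proves (c).

(d) For $\Lambda\in GL(n,\mathbb R)$, the map $u\mapsto(\Lambda^{-T}u',u_d)$ is a bijection from divergence-free functions at frequency $\xi$ to those at frequency $\Lambda\xi$. It multiplies $Du$ by a constant real matrix $\rho(\Lambda)$, which is rational in $\Lambda$ and satisfies $\rho(I)=I$. Writing $\Pi=\Pi(\xi)$, we obtain
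$$\Pi(\Lambda\xi)=\rho\,\Pi\,[I+\Pi(\rho^T\rho-I)\Pi]^{-1}\,\Pi\rho^T.$$
Take $\Lambda=I+\eta\otimes\xi/|\xi|^2$, so that $\Lambda\xi=\xi+\eta$. The matrix $\rho$ commutes with $w$. By (c) and a Neumann series, $w^\gamma\Pi(\xi+\eta)w^{-\gamma}$ extends to a uniformly bounded holomorphic function of $\eta/|\xi|$ on a fixed complex ball. Cauchy's estimates conclude the proof. ∎

## 3. The stationary boundary layer

Let $\mathcal H$ be the space of stationary functions of $(\omega,y')$, with squared norm $\langle|X|^2\rangle$. Translations in $y'$ form a strongly continuous unitary group on $\mathcal H$. By the spectral theorem, $\mathcal H$ is isometric to an $L^2$ space on which $\nabla'$ is multiplication by a function $i\xi$. We call the points of the underlying measure space *fibers*. By ergodicity, the part of $X$ on $\{\xi=0\}$ is $\langle X\rangle$.

For stationary fields put $\|X\|_{\rm st}^2=\int\langle|X|^2\rangle\,dt$. Let $\mathcal V$ be the space of stationary divergence-free $u$ with $\|Du\|_{\rm st}<\infty$. The orthogonal projection $\Pi$ onto $D\mathcal V$ acts on each fiber as $\Pi(\xi)$.

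A local operator acts on stationary fields with the same norm bound and the same adjoint as on $L^2(\mathbb R^d)$. To see this, restrict the fields to a large box of columns, take expectations, and divide by the number of columns.

Let $\mathcal V_S$ consist of the elements of $\mathcal V$ vanishing on $S$. For $j\le n$, Lax–Milgram gives a unique $\beta_j\in\mathcal V_S$ such that
$$\int\langle\nabla\beta_j:\nabla\varphi\rangle\,dt=\langle\varphi_j\rangle(0)\qquad(\varphi\in\mathcal V_S).\tag{3.1}$$
Define
$$M_{ij}=\langle\beta_j\cdot e_i\rangle(0)=\int\langle\nabla\beta_i:\nabla\beta_j\rangle\,dt.$$
We often omit $j$, and then $\beta_d$ denotes the vertical component. Incompressibility and square integrability in the bed give $\langle\beta_d\rangle=0$.

The field $F_j^\circ=\mathbf 1_{-1<t<0}\,((1+t)e_j\otimes e_d,\ e_j)$ represents the trace: $\int F_j^\circ\cdot D\varphi\,dt=\varphi_j|_{t=0}$. Set
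$$B=D\beta,\qquad F=(I-\mathcal Q)^*F^\circ,\qquad J=AB-F.$$
The field $F$ is supported in a fixed strip and has uniformly bounded norm on each column. Testing (3.1) with $P\varphi$ for $\varphi\in\mathcal V$, and using (2.2), gives $\Pi J=0$. Hence
$$B=\Pi(KB+cF).\tag{3.2}$$

Lemma 6(b), applied on each fiber, gives a stationary pressure with $\|\pi/w\|_{\rm st}\lesssim1$ and $\nabla\pi=\operatorname{div}J^1-J^0$. Thus, almost surely,
$$\int\big(\nabla\beta_j:\nabla\varphi-\pi_j\operatorname{div}\varphi\big)=\int_\Sigma\varphi_j\tag{3.3}$$
for all compactly supported $\varphi\in H^1$ vanishing on $S$.

On $t>0$, each fiber is the unique finite-energy solution of the homogeneous Stokes system with its trace. Explicitly,
$$\beta(t)=e^{-|\xi|t}\big(\beta(0)+t|\xi|(\nu\cdot\beta(0))\nu\big),\qquad\pi(t)=2|\xi|e^{-|\xi|t}\,\nu\cdot\beta(0).$$
It follows that
$$\langle|\beta|^2+t^2|\nabla\beta|^2+t^2|\pi|^2\rangle(t)\lesssim1\qquad(t>0).\tag{3.4}$$

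**Positivity of $M$.** For $\eta\in\mathbb R^n$ write $\beta_\eta=\sum\eta_j\beta_j$, and likewise $\pi_\eta$. Suppose $\eta\cdot M\eta=0$, so that $\beta_\eta=0$.

By (G1) and (G2), there is a compactly supported $v\in H^1$ that vanishes on $S$ and has nonzero flux through $\Sigma$. Test (3.3) with $\eta|v_d|e^{-mt^2}$. Since $\eta$ is horizontal, the divergence of this field tends to zero in $L^2$ as $m\to\infty$. Therefore $|\eta|^2\int_\Sigma|v_d|=0$, and $\eta=0$.

## 4. Fluctuations

Assume (I) in Sections 4 and 5. Put
$$\tilde B=w^\alpha B,\quad\tilde F=cw^\alpha F,\quad\tilde K=w^\alpha Kw^{-\alpha},\quad\tilde\Pi=w^\alpha\Pi w^{-\alpha}.$$
Within the range of interaction of $K$, the weight $w^\alpha$ varies by a factor $1+O(\alpha)$. Hence $\|\tilde K-K\|\lesssim\alpha$. By Lemma 6(c), we can fix $\alpha\in(0,1/4)$ so small that
$$\sup_\xi\|\tilde\Pi(\xi)\|\ \sup_\omega\|\tilde K\|<1.\tag{4.1}$$
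The Neumann series for (3.2) then gives $\|\tilde B\|_{\rm st}\lesssim1$ and $\tilde B=\tilde\Pi(\tilde K\tilde B+\tilde F)$.

Write $|X|_k=\|X\|_{L^2(\Gamma_k)}$. The norms $\ell^p$ and $\ell^p(L^s)$ refer to this sequence, with $L^s=L^s(\Omega)$.

**Proposition 7.** For every deterministic field $G$ with $w^{-\alpha}G\in\ell^1$,
$$\operatorname{Var}[(B,G)]+\operatorname{Var}[(J,G)]\lesssim\|w^{-\alpha}G\|^2.$$

We use two known results.

**Vector-valued Calderón–Zygmund theorem** ([6], in its lattice form). Let $E$ be a Banach space. Suppose a convolution operator on $\mathbb Z^n$ has an $\mathcal L(E)$-valued kernel whose first differences are $O((1+|k|)^{-n-1})$. If it is bounded on $\ell^p(\mathbb Z^n;E)$ for one $p\in(1,\infty)$, it is bounded for all such $p$, with norm controlled by these bounds.

**Efron–Stein inequalities** [8, Theorem 2]. Let $Z^k$ be obtained from a bounded function $Z(\omega)$ by independently resampling $\omega_k$. Let $\mathbb E'$ average over the new variable, and put $V=\sum_k\mathbb E'(Z-Z^k)_+^2$. Then, for $q\ge2$,
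$$\operatorname{Var}Z\le\mathbb EV,\qquad\|(Z-\mathbb EZ)_+\|_{L^q}\le C_q\|V^{1/2}\|_{L^q}.\tag{4.2}$$
The case of countably many variables follows from the finite case by conditioning and Jensen's inequality.

*Proof of Proposition 7.*

**Step 1: operator bounds.** Choose a smooth even function $\phi$ with $0\le\phi\le1$, equal to $1$ on $\{|\xi|\le1\}$ and to $0$ on $\{|\xi|\ge2\}$. For $R\ge1$, let $\Phi_R$ be the horizontal multiplier $\phi(R\xi)$, and put
$$\Pi_R=(I-\Phi_R)\tilde\Pi,\qquad\mathcal T_R=\Pi_R\tilde K.$$
By Lemma 6(d), the dyadic piece of $\Pi_R$ at frequency $\lambda\gtrsim1/R$ has a kernel bounded by $C_m\lambda^n(1+\lambda|y'|)^{-m}$ for every $m$. Its gradient obeys the same bound with an extra factor $\lambda$. Summing, the blocks $\Pi_R(k)=\mathbf 1_{\Gamma_k}\Pi_R\mathbf 1_{\Gamma_0}$ satisfy
$$\|\Pi_R(k)\|\le C_m(1+|k|)^{-n}(1+|k|/R)^{-m},\tag{4.3}$$
and their first differences are $O((1+|k|)^{-n-1})$. For bounded $k$ these estimates follow from the $L^2$ bound.

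Thus $\Pi_R$ acts realization by realization on stationary fields. This action agrees with the action on fibers. Indeed, for $\Pi_R\Phi_r$ both are the integral of translates against the same Schwartz kernel, and we may let $r\to0$.

The Calderón–Zygmund theorem bounds $\Pi_R$ and $\Pi_R^*$ on every $\ell^s$ with $1<s<\infty$, uniformly in $R$. Fubini's theorem gives bounds on $\ell^s(L^s)$. A second application gives bounds on every $\ell^p(L^s)$ with $1<p<\infty$. The local operators $\tilde K$ and $\tilde K^*$ are also bounded on these spaces.

Interpolating with (4.1), we find $p>2$, $s_0>2$ and $\theta<1$, independent of $R$, such that
$$\sup_\omega\|\mathcal T_R\|_{\ell^p\to\ell^p}\le\theta,\qquad\|\mathcal T_R^*\|_{\ell^2(L^s)\to\ell^2(L^s)}\le\theta\quad(2\le s\le s_0).\tag{4.4}$$
We may assume that $\kappa:=n(1/2-1/p)<1$.

Let $\chi_R$ equal $(1+|k|/R)^{-2n}$ on $\Gamma_k$. For $R'\ge R$, estimate (4.3) shows that the block of $\chi_{R'}\mathcal T_R\chi_{R'}^{-1}-\mathcal T_R$ between two columns differing by $k$ has norm at most
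$$C(R')^{-1}(1+|k|)^{1-n}(1+|k|/R)^{-2}.\tag{4.5}$$
This sequence has $\ell^1$ norm $O(R/R')$.

**Step 2: bounded approximations.** For $T\ge1$ consider
$$b=\Pi_T(\tilde Kb+\tilde F)+\langle\tilde B\rangle.\tag{4.6}$$
Take $R'$ to be a large multiple of $T$. By (4.1) and (4.5), $\mathcal T_T$ is a contraction for the norm $\|\chi_{R'}\,\cdot\|$ and for all its lattice translates. Hence, for every $\omega$, (4.6) has a unique solution $b=b_T\in\ell^\infty$. It is stationary and satisfies $\|b\|_{\ell^\infty}\le C_T$.

Subtracting the equations gives $(I-\mathcal T_T)(\tilde B-b_T)=\Phi_T\tilde B-\langle\tilde B\rangle$. By ergodicity,
$$\|b_T\|_{\rm st}\lesssim1,\qquad\|b_T-\tilde B\|_{\rm st}\to0\quad(T\to\infty).\tag{4.7}$$

**Step 3: one column carries little of the energy.** Let $T\ge2R$, $\chi=\chi_R$ and $Z=\|\chi b\|$. Since $(I-\Phi_R)\Pi_T=\Pi_R$, equation (4.6) gives $b=\mathcal T_Rb+\Pi_R\tilde F+\Phi_Rb$. Therefore
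$$(I-\mathcal T_R)(\chi b)=\big[\chi\mathcal T_R\chi^{-1}-\mathcal T_R+\chi\Phi_R\chi^{-1}\big](\chi b)+\chi\Pi_R\tilde F.$$
The blocks of the bracket are bounded by (4.5) with $R'=R$. For $1-1/r=1/2-1/p$, that sequence has $\ell^r$ norm $O(R^{-\kappa})$. Young's inequality and (4.4) yield
$$|b|_0\le\|\chi b\|_{\ell^p}\le C_R+CR^{-\kappa}Z.\tag{4.8}$$

**Step 4: resampling.** Resampling $\omega_k$ changes $\tilde K$ and $\tilde F$ only on columns within a fixed distance of $k$. Let $|X|_k^*$ denote the norm of $X$ on those columns. From (4.6),
$$b^k-b=(I-\mathcal T_T)^{-1}\Pi_T\big[(\tilde K^k-\tilde K)b^k+\tilde F^k-\tilde F\big].$$
Exchanging the two configurations shows that $\|b^k-b\|\lesssim1+|b|_k^*$. Thus, for any $G\in L^2$, possibly random,
$$|(G,b^k-b)|\lesssim|Y|_k^*(1+|b|_k^*),\qquad Y=\Pi_T^*(I-\mathcal T_T^*)^{-1}G.\tag{4.9}$$

Fix $q>n/\kappa$ so large that $1/s=1/2-1/q$ defines an exponent $s\in(2,s_0]$. Put $m=1+\||b|_0\|_{L^q}$, which is finite by Step 2. For a random variable $W$ we have $\|W\|_{L^q}=\sup\{\|\vartheta W\|_{L^2}:\|\vartheta\|_{L^s}\le1\}$. Hölder's inequality and stationarity therefore give
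$$\Big\|\Big(\sum_k(|Y|_k^*)^2(1+|b|_k^*)^2\Big)^{1/2}\Big\|_{L^q}\lesssim m\sup_\vartheta\|\vartheta Y\|_{\ell^2(L^s)}\lesssim m\sup_\vartheta\|\vartheta G\|_{\ell^2(L^s)}.\tag{4.10}$$
The last step uses (4.4) and the fact that the random scalar $\vartheta$ commutes with $G\mapsto Y$.

**Step 5: a uniform moment bound.** Take $G=\chi^2b/Z$, with $G=0$ if $Z=0$. Cauchy–Schwarz gives $Z-Z^k\le(G,b-b^k)$. Since $\|\chi b/Z\|_{\ell^s}\le1$, Hölder's inequality in $k$ gives
$$\|\vartheta G\|_{\ell^2(L^s)}\le\Big(\sum_k(1+|k|/R)^{-2nq}\Big)^{1/q}\|\vartheta\chi b/Z\|_{\ell^s(L^s)}\lesssim R^{n/q}.$$
By (4.7), $\mathbb EZ\le C_R$. Hence (4.2), (4.9) and (4.10) imply $\|Z\|_{L^q}\le C_R+CR^{n/q}m$. Inserting this in (4.8),
$$m\le C_R+CR^{n/q-\kappa}m.$$
Fix $R$ large enough to absorb the last term. Then $m\lesssim1$, uniformly for $T\ge2R$.

**Step 6: conclusion.** For deterministic $G\in\ell^1$, inequalities (4.2), (4.9) and (4.10) now give $\operatorname{Var}[(G,b)]\lesssim\|G\|^2$.

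Under resampling, $(G,\tilde Kb+\tilde F)$ changes by
$$(\tilde K^*G,b^k-b)+O\big(|G|_k^*(1+|b|_k^*)\big).$$
Its variance therefore obeys the same bound. Let $T\to\infty$, using (4.7) and $cw^\alpha J=\tilde B-\tilde K\tilde B-\tilde F$. ∎

## 5. Decay inside the bed

Put $\mathcal E(L)=\int_{-\infty}^{-L}\langle|B|^2\rangle\,dt$.

**Proposition 8.** There is $N\in\mathbb R^n$ such that, for $L\ge1$,
$$\mathcal E(L)\lesssim L^{-1-\alpha},\qquad\frac1L\int_{-2L}^{-L}\langle|\pi_j-N_j|^2\rangle\,dt\lesssim L^{-\alpha}.$$

*Proof.* We may assume that $L$ is large. By locality, $\int_{-\infty}^{-L/2}\langle|J|^2\rangle\lesssim\mathcal E(L/4)$. Put $\pi^\circ=\pi-\langle\pi\rangle$ and $\lambda=L^{-1+\alpha/2}$. We first show that
$$\int_{-2L}^{-L}\langle|\pi^\circ|^2\rangle\lesssim L^{2-\alpha}\mathcal E(L/4)+L^{1-3\alpha/2}.\tag{5.1}$$
The first term of (2.3) contributes $O(\mathcal E(L/4))$. We split the second according to frequency.

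*Frequencies $|\xi|>\lambda$.* We have
$$|(J,h_s)|\lesssim(1+|\xi|)\int_s^\infty e^{-|\xi|(t-s)}|J(t)|\,dt.$$
Split the integral at $t=-L/2$ and apply Young's inequality. The contribution to (5.1) is at most $C\lambda^{-2}(\mathcal E(L/4)+e^{-\lambda L})$.

*Frequencies $0<|\xi|\le\lambda$.* Fix $s\in(-2L,-L)$. Let $\psi$ be a smooth cutoff with $0\le\psi\le1$ and compact support in $\{0<|\xi|<2\lambda\}$. Let $G$ be the inverse horizontal Fourier transform of $\psi h_s$, an $H$-valued Schwartz function.

The stationary function $y'\mapsto(J,G(\cdot-y'))$ is represented on fibers by $\psi(\xi)(J,h_s)$. Its expectation vanishes, because $\mathbb EJ$ is periodic and $\psi$ vanishes near $2\pi\mathbb Z^n$. By Proposition 7 its second moment is at most
$$C\int_{|\xi|<2\lambda}\|w^{-\alpha}h_s(\xi)\|^2d\xi\lesssim\lambda^nL^{1-2\alpha}\le L^{-3\alpha/2}.$$
Let $\psi$ increase to $1$ on $\{0<|\xi|\le\lambda\}$ and integrate in $s$. This proves (5.1).

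Now take $L$ to be an integer. Let $\eta(t)\ge0$ equal $1$ for $t\le-2L$ and $0$ for $t\ge-L$, with $|\eta'|\lesssim1/L$. Lemma 6(b) with $\varphi=\eta\beta$ gives
$$\int\eta\langle|\nabla\beta|^2\rangle=\int\eta'\langle\pi\beta_d-\beta\cdot\partial_t\beta\rangle.$$
Since $\langle\beta_d\rangle=0$, we may replace $\pi$ by $\pi^\circ$. Poincaré's inequality, (5.1) and Young's inequality yield
$$\mathcal E(2L)\lesssim L^{-\alpha/2}\mathcal E(L/4)+L^{-1/2-3\alpha/4}\mathcal E(L)^{1/2}\lesssim L^{-\alpha/2}\mathcal E(L/4)+L^{-1-\alpha}.$$
Thus a decay exponent $\gamma$ for $\mathcal E$ improves to $\min(\gamma+\alpha/2,1+\alpha)$. Starting from $\gamma=0$, finitely many steps prove the first claim.

The right side of (5.1) is now $O(L^{1-\alpha})$. At $\xi=0$, formula (2.3) reads
$$\langle\pi\rangle(s)=\langle J^1_{dd}\rangle(s)+\int_s^2\langle J^0_d\rangle\,dt.$$
Dyadic summation gives $\int_{-\infty}^{-L}|\langle J^0_d\rangle|\lesssim L^{-\alpha/2}$. The second claim follows with $N_j=\int_{-\infty}^2\langle J^0_d\rangle\,dt$. ∎

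## 6. The interface laws

Write $X^\varepsilon(x)=X(x/\varepsilon)$, and define
$$\Theta_\varepsilon^2=1+\varepsilon\sum_j\int_{-1/\varepsilon}^{1/\varepsilon}\big\langle(1+t_+)^2(|\nabla\beta_j|^2+|\pi_j|^2)+w^2|\beta_j|^2\big\rangle\,dt.$$
By (3.4), the region $t>0$ contributes $O(1)$. On $t<0$ the integrand is at most $w^2$ times an integrable function. Dominated convergence and Proposition 8 give, respectively,
$$\Theta_\varepsilon^2=o(1/\varepsilon)\ \text{ in general},\qquad\Theta_\varepsilon\lesssim1\ \text{ under (I)}.\tag{6.1}$$

For $X\in\mathcal H$ and deterministic $g$, Sobolev's inequality on unit cubes gives
$$\mathbb E\|X^\varepsilon g\|^2_{L^2(\mathbb R^n)}\lesssim\langle|X|^2\rangle\|g\|^2_{H^n}.\tag{6.2}$$
Fix $\zeta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$.

### 6.1 The two-scale expansion

**Lemma 9.** Let $v\in L^2$ be supported in $\{|x_d|\le1/2\}$. Suppose that $g=\operatorname{div}v$ belongs to $L^2$ and vanishes on $\varepsilon S$. Then there is $z\in W_\varepsilon$ with
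$$\operatorname{div}z=g,\qquad\|\nabla z\|\lesssim\|w^\varepsilon g\|+\|v\|.$$
The same holds for rescaled stationary fields, with the corresponding norms.

*Proof.* Work at a fixed macroscopic frequency $\xi$, and write $\mathcal Ig=\nu G$. Let $\eta(x_d)$ be smooth, equal to $1$ for $x_d\le3/4$ and to $0$ for $x_d\ge7/8$. Set
$$z_0=\eta\nu G+(i\xi/|\xi|^2,0)\,\eta'G,$$
omitting the last term if $\xi=0$.

For $x_d\ge3/4$, integration by parts gives $|G|\lesssim|\xi|e^{-|\xi|/4}\|v(\xi,\cdot)\|$, and there $\partial_dG=-|\xi|G$. Hence $\operatorname{div}z_0=g$, and all terms containing derivatives of $\eta$ are bounded by $C\|v\|$. After rescaling, Lemma 6(a) gives
$$\|\nabla z_0\|+\varepsilon^{-1}\|z_0\|_{L^2(x_d<2\varepsilon)}\lesssim\|w^\varepsilon g\|+\|v\|.$$
The field $z_0$ is supported in $\{-1/2\le x_d\le7/8\}$. Take $z=P_\varepsilon z_0$, where $P_\varepsilon$ is the rescaled operator of Lemma 5. ∎

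**Lemma 10.** Let $g\in H^d(\mathbb R^n;\mathbb R^n)$ and $h\in L^2(U^-)$ be deterministic. Let $u\in V_\varepsilon$ solve
$$a(u,\varphi)=\int_\Sigma g\cdot\varphi'+\int_{U^-}h\cdot\varphi\qquad(\varphi\in V_\varepsilon).\tag{6.3}$$
Put $s_j=\zeta(x_d)g_j(x')$ and $v=\varepsilon\sum_j\beta_j^\varepsilon s_j$. Then
$$\mathbb E\|\nabla(u-v)\|^2\lesssim\varepsilon^2\big(\Theta_\varepsilon^2\|g\|^2_{H^d}+\|h\|^2\big).$$

*Proof.* Test the rescaled equation (3.3) with $s_j\varphi$. For compactly supported $\varphi\in W_\varepsilon$ we obtain
$$a(v,\varphi)-\int(\pi^\varepsilon\cdot s)\operatorname{div}\varphi=\int_\Sigma g\cdot\varphi'+\mathcal R(\varphi),\tag{6.4}$$
where
$$\mathcal R(\varphi)=\sum_j\int\Big(\pi_j^\varepsilon\nabla s_j\cdot\varphi-(\nabla\beta_j)^\varepsilon:(\varphi\otimes\nabla s_j)+\varepsilon(\beta_j^\varepsilon\otimes\nabla s_j):\nabla\varphi\Big).$$
By (6.2), all coefficients lie in $L^2$ almost surely, so (6.4) extends to all of $W_\varepsilon$. Also $v\in W_\varepsilon$ and $\operatorname{div}v=\varepsilon\sum\beta_j^\varepsilon\cdot\nabla s_j$. By (2.1) and (6.2),
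$$\mathbb E\big(\|\mathcal R\|^2_{W_\varepsilon^*}+\|w^\varepsilon\operatorname{div}v\|^2+\|v\|^2\big)\lesssim\varepsilon^2\Theta_\varepsilon^2\|g\|^2_{H^d}.$$
Moreover $|\int_{U^-}h\cdot\varphi|\lesssim\varepsilon\|h\|\|\nabla\varphi\|$. Take $z$ from Lemma 9, subtract (6.4) from (6.3), and test with $u-v+z\in V_\varepsilon$. ∎

**Lemma 11.** Let $X=\beta_j(\cdot,0)\cdot e_i-M_{ij}$ with $i,j\le n$, and let $g\in H^d(\mathbb R^n)$. Then $\mathbb E\|X^\varepsilon g\|^2_{H^{-1/2}}\to0$. Under (I), this quantity is $O(\varepsilon\mu(\varepsilon)\|g\|_{H^d}^2)$.

*Proof.* Suppose that $Y$ and $\operatorname{div}'Y$ have components in $\mathcal H$. Then
$$(\operatorname{div}'Y)^\varepsilon g=\varepsilon\operatorname{div}'(Y^\varepsilon g)-\varepsilon Y^\varepsilon\cdot\nabla'g.$$
In root mean square this is $O(\varepsilon)$ in $H^{-1}$ and $O(1)$ in $L^2$, hence $O(\varepsilon^{1/2})$ in $H^{-1/2}$. Removing the fibers with small $|\xi|$ shows that such divergences are dense among the mean-zero elements of $\mathcal H$. Together with (6.2), this proves the first claim.

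Assume (I). By density we may take $g\in C_c^\infty$. The function $\mathbb EX$ is periodic with mean zero, so it is a divergence of the kind just treated.

Let $Z=(X-\mathbb EX)^\varepsilon g$. Representing the trace by $F_i^\circ$ and applying Proposition 7 gives $\mathbb E|\hat Z(k)|^2\lesssim\varepsilon^n\|g\|^2$ for every $k$. Therefore
$$\mathbb E\|Z\|^2_{H^{-1/2}}\lesssim\varepsilon^n\|g\|^2\int_{|k|\le1/\varepsilon}\frac{dk}{1+|k|}+\varepsilon\,\mathbb E\|Z\|^2\lesssim\varepsilon\mu(\varepsilon)\|g\|_{H^d}^2.\qquad∎$$

### 6.2 Proof of Theorem 1

We use two standard facts about a flat layer.

1. The no-slip Stokes solution satisfies $\|u_0\|_{H^2(U^+)}+\|\nabla p_0\|\lesssim\|f\|$. This follows by summing the local estimates of [13, Chapter IV]. Differentiating horizontally gives $\sigma\in H^d$.
2. An $L^2$ gradient is orthogonal to every divergence-free $H^1$ field whose normal component vanishes on the walls. This follows by a horizontal Fourier transform and integration by parts in $x_d$.

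Extend $p_0$ evenly to $U$. Integration by parts and fact 2 show that $u=u_\varepsilon-u_0$ solves (6.3) with $g=\sigma$ and $h=f-\nabla p_0$. Testing with $u$ and using (2.1) gives $\|\nabla u\|\lesssim\varepsilon^{1/2}$, and hence
$$\|u_\varepsilon\|_{L^2(U^-)}\lesssim\varepsilon^{3/2}.\tag{6.5}$$
Lemma 10 and (2.1) give
$$\mathbb E\Big\|u_\varepsilon-\varepsilon\sum_j\beta_j^\varepsilon\sigma_j\Big\|^2_{L^2(\Sigma)}\lesssim\varepsilon^3\Theta_\varepsilon^2.\tag{6.6}$$

The bilinear form of the effective problem is
$$\bar a(u,\varphi)=\int_{U^+}\nabla u:\nabla\varphi+\varepsilon^{-1}\int_\Sigma M^{-1}u'\cdot\varphi'.$$
The field $v_1=\big((x_d\zeta)'M\sigma,\ -x_d\zeta\operatorname{div}'(M\sigma)\big)$ is admissible for it. For every admissible $\varphi$,
$$\bar a(\bar u_\varepsilon-u_0-\varepsilon v_1,\varphi)=-\varepsilon\int_{U^+}\nabla v_1:\nabla\varphi.$$
The energy estimate gives
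$$\|\bar u_\varepsilon'-\varepsilon M\sigma\|_{L^2(\Sigma)}\lesssim\varepsilon^{3/2}.\tag{6.7}$$

Put $r=u_\varepsilon-\bar u_\varepsilon$. Let $(\psi,q)$ be the no-slip solution in $U^+$ with force $r$, and extend $q$ evenly. The field $\psi$ is admissible for both problems, so $\int_{U^+}\nabla r:\nabla\psi=0$. Also $\partial_d\psi_d=0$ on $\Sigma$. Integration by parts and fact 2 yield
$$\|r\|^2_{L^2(U^+)}=\int_\Sigma\partial_d\psi'\cdot r'-\int_{U^-}\nabla q\cdot u_\varepsilon.$$
By fact 1,
$$\|r\|_{L^2(U)}\lesssim\|r'\|_{H^{-1/2}(\Sigma)}+\|u_\varepsilon\|_{L^2(U^-)}.$$
Now combine (6.5)–(6.7), Lemma 11 and (6.1). ∎

### 6.3 Proof of Theorem 2

The pressure exists in $L^2_{\rm loc}(\{-3/4<x_d<1\})$, by de Rham's theorem applied to $\varphi\mapsto a(u_\varepsilon,P_\varepsilon\varphi)-\int f\cdot P_\varepsilon\varphi$.

With $u,h$ as above and $v$ as in Lemma 10, define
$$q=p_\varepsilon-p_0-\zeta\,\pi^\varepsilon\cdot\sigma,\qquad\Lambda(\varphi)=a(u-v,\varphi)+\mathcal R(\varphi)-\int_{U^-}h\cdot\varphi.$$
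The functional $\Lambda$ vanishes on $V_\varepsilon$, and $\mathbb E\|\Lambda\|^2_{W_\varepsilon^*}\lesssim\varepsilon^2$. By (6.4), $\Lambda(\varphi)=\int q\operatorname{div}\varphi$ for $\varphi\in W_\varepsilon$ compactly supported in $\{-3/4<x_d<1\}$.

Let $O=\{-2\delta<x_d<-\delta\}\setminus\varepsilon S$. Take $g\in L^2(O)$ with bounded support, and extend it oddly in $x_d$. Bogovskii's theorem on a box, followed by $P_\varepsilon$, gives a compactly supported $\varphi\in W_\varepsilon$ with divergence $g$.

Apply Lemma 9 to the field $e_d\int_{-1}^{x_d}g$. It gives $z\in W_\varepsilon$ with the same divergence and $\|\nabla z\|\lesssim(\delta/\varepsilon)\|g\|$. Since $\int qg=\Lambda(\varphi)=\Lambda(z)$, we conclude that
$$\mathbb E\int_O|q(x',x_d)-q(x',-x_d)|^2\lesssim\delta^2.$$
The even function $p_0$ cancels in this difference. Proposition 8, (3.4) and (6.2) give
$$\mathbb E\int_O\big|(\pi^\varepsilon(x',x_d)-\pi^\varepsilon(x',-x_d)-N)\cdot\sigma\big|^2\lesssim\delta(\varepsilon/\delta)^\alpha.$$
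These two estimates prove the theorem. ∎

### 6.4 Proof of Theorem 3

Here $a(u,\varphi)=\int\langle\nabla u:\nabla\varphi\rangle\,dx_d$. Let $b_j=\varepsilon\beta_j^\varepsilon$. Let $c_j$ be its $a$-orthogonal projection onto the admissible stationary fields, which vanish outside $U$. Then $a(c_j,\varphi)=\langle\varphi_j\rangle(0)$ for admissible $\varphi$.

Compare $b_j$ with $\zeta b_j-z$, where $z$ is given by Lemma 9. By (3.4), Proposition 8 and (6.1),
$$a(b_j-c_j,b_j-c_j)\lesssim\varepsilon\int_{|t|>1/(4\varepsilon)}\langle|\nabla\beta_j|^2\rangle\,dt+\varepsilon^2\Theta_\varepsilon^2\lesssim\varepsilon^2.$$
Orthogonality gives $a(c_i,c_j)=\varepsilon M_{ij}+O(\varepsilon^2)$. Proposition 8 also gives $\int_{-\infty}^0|\langle\beta_j\rangle|\,dt<\infty$. With Poincaré's inequality for $b_j-c_j$, this implies $\int_{-1}^0|\langle c_j\rangle|\,dx_d\lesssim\varepsilon^2$.

Now $u_0=\frac12x_d(1-x_d)f$ in $U^+$, so $\sigma=f/2$ and $p_0=0$. Hence
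$$\langle u_{\varepsilon,j}\rangle(0)=a(u_\varepsilon-u_0,c_j)=\tfrac12\sum_if_i\,a(c_i,c_j)+\int_{-1}^0f\cdot\langle c_j\rangle=\tfrac\varepsilon2(Mf)_j+O(\varepsilon^2).$$
Finally, test (1.1) with horizontal fields depending only on $x_d\in(0,1)$. This gives $-\partial_d^2\langle u'_\varepsilon\rangle=f$, and $\langle u_\varepsilon'\rangle(1)=0$. Both claims follow. ∎

## 7. Proof of Theorem 4

Let the $\omega_k\in\{0,1\}$ be fair coin tosses. Place a ball of radius $1/4$ at the center of every unit cube in $\{t<0\}$. Enlarge the top ball of $\Gamma_k$ to radius $1/3$ when $\omega_k=1$. Conditions (G1) and (I) are clear. Condition (G2) holds because $3Q\setminus S$ is a translate of one of finitely many connected Lipschitz domains.

For $\eta\ne0$, almost surely $\beta_\eta$ does not vanish on any open subset of the pores in $\{t<0\}$. Otherwise, by analyticity, it would vanish throughout the bed. That event is shift-invariant, so it would have probability one, contradicting $M\eta\ne0$.

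**The case $d\ge3$.** We claim that the quadratic form
$$\eta\mapsto\int_0^1\langle|\beta_\eta-\mathbb E\beta_\eta|^2\rangle\,dt$$
is positive definite. If not, take two typical configurations with different values of $\omega_0$ whose fields $\beta_\eta$ agree on $\{0<t<1\}$. Their difference solves the homogeneous Stokes system in the connected common fluid domain, so it vanishes there.

The field with $\omega_0=0$ then vanishes on both boundary spheres of the shell with radii $1/4$ and $1/3$. It therefore vanishes in the shell, a contradiction.

Let $v$ be as in Lemma 10 with $g=\sigma$. Since $\sigma$ is continuous and nonzero, the claim gives $\mathbb E\|v-\mathbb Ev\|^2_{L^2(0<x_d<\varepsilon)}\gtrsim\varepsilon^3$. On the same strip, Lemma 10 and (2.1) give $\mathbb E\|u_\varepsilon-u_0-v\|^2\lesssim\varepsilon^4$. This proves the theorem for $d\ge3$.

**The case $d=2$.** Let $O_k$ be the disc of radius $\varepsilon/3$ around the center of the $k$th rescaled top ball. When $\omega_k=0$, let $R_k$ be the $a$-orthogonal projection in $V_\varepsilon$ onto the complement of the fields vanishing on $O_k$. Changing $\omega_k$ to $1$ replaces $u_\varepsilon$ by $u_\varepsilon-R_ku_\varepsilon$.

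The field $R_ku$ is the least-energy element of $V_\varepsilon$ that equals $u$ on $O_k$. Consequently
$$\|\nabla u\|_{L^2(O_k)}\le\|\nabla R_ku\|\lesssim\|\nabla u\|_{L^2(O_k)}.\tag{7.1}$$
For the upper bound, use Poincaré's inequality on $O_k$ and a divergence-free extension to the concentric disc of radius $\varepsilon/2$.

For real $\xi$ with $|\xi|\le\varepsilon^{-1/8}$, put
$$g=\sigma e^{-i\xi x_1},\qquad X_\xi=\int_\Sigma g\,u_{\varepsilon,1}.$$
Let $u_g$ solve (6.3) with $h=0$, extending $a$ bilinearly to complex fields. Then
$$\mathbb E[(1-2\omega_k)X_\xi]=\mathbb E\big[\mathbf 1_{\omega_k=0}\,a(R_ku_g,R_ku_\varepsilon)\big].\tag{7.2}$$

All sums below run over those $k$ for which $\varepsilon k$ lies in a fixed compact interval on which $\sigma$ does not vanish. We have $\|g\|_{H^2}\lesssim\varepsilon^{-1/4}$, and $e^{i\xi\varepsilon k}g=\sigma\,(1+O(\varepsilon^{7/8}))$ on $O_k$. Applying Lemma 10 to $u_g$ and to $u_\varepsilon-u_0$ gives, uniformly in $\xi$,
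$$\sum_k\mathbb E\|\nabla(e^{i\xi\varepsilon k}u_g-u_\varepsilon)\|^2_{L^2(O_k)}=o(\varepsilon),\qquad\sum_k\mathbb E\big[\mathbf 1_{\omega_k=0}\|\nabla u_\varepsilon\|^2_{L^2(O_k)}\big]\gtrsim\varepsilon.$$
The lower bound uses the fact that $\beta$ does not vanish in the shell.

Multiply (7.2) by $e^{i\xi\varepsilon k}$ and sum. By (7.1) and Cauchy–Schwarz,
$$\Big|\mathbb E\Big[X_\xi\sum_ke^{i\xi\varepsilon k}(1-2\omega_k)\Big]\Big|\gtrsim\varepsilon.$$
The inner sum has mean zero and variance $O(1/\varepsilon)$. Hence $\operatorname{Var}X_\xi\gtrsim\varepsilon^3$.

Put $r=u_\varepsilon-\mathbb Eu_\varepsilon$. The Fourier transform of $\sigma r_1|_\Sigma$ is $X_\xi-\mathbb EX_\xi$, and multiplication by $\sigma\in H^2$ is bounded on $H^{-1/2}$. Therefore
$$\mathbb E\|r_1\|^2_{H^{-1/2}(\Sigma)}\gtrsim\int_{|\xi|\le\varepsilon^{-1/8}}\frac{\varepsilon^3\,d\xi}{1+|\xi|}\gtrsim\varepsilon^3|\log\varepsilon|.$$

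It remains to pass from $\Sigma$ to $U^+$. Given $\phi\in H^{1/2}(\mathbb R)$, define
$$\hat\Psi=\tfrac12x_2^2\zeta(x_2)e^{-|\xi|x_2}\hat\phi,\qquad\psi=(\partial_2\Psi,-\partial_1\Psi).$$
The field $\psi$ is divergence-free, vanishes on $\partial U^+$, and satisfies $\|\psi\|_{H^2(U^+)}\lesssim\|\phi\|_{H^{1/2}}$. Since $\int_{U^+}\nabla r:\nabla\psi=0$, integration by parts gives $\int_\Sigma\phi\,r_1=-\int_{U^+}\Delta\psi\cdot r$. Thus $\|r_1\|_{H^{-1/2}(\Sigma)}\lesssim\|r\|_{L^2(U^+)}$, which completes the proof. ∎
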